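\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Orb}{\mathcal{O}_{\mathrm{Id}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title[Algorithmic classification of Morse functions]{Algorithmic classification of Morse functions and the fiber of Persistent Homology}
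\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which Morse functions can be classified by an algorithm. On closed orientable $3$-manifolds we give an algorithm that decides whether two Morse functions differ by a diffeomorphism. On the $3$-sphere it decides whether they lie in the same path component of a fiber of Persistent Homology. On every closed manifold of dimension at least $4$, including the $4$-sphere, both problems are undecidable, even for functions with one fixed barcode. We also show that a component of a fiber on the $3$-sphere can have infinitely generated fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The persistence map $\PH$ sends a Morse function $f$ on a closed manifold $M$ to the barcode $D$ of its sublevel sets, and the fiber $\PH^{-1}(D)$ measures what is lost in the process. \citet{LB} proved that the path component $\PH_f^{-1}(D)$ of $f$ in the fiber is the orbit of $f$ under the diffeomorphisms isotopic to the identity. This describes the components one at a time, and leads to a more basic question: can we tell them apart? By their theorem, this is a form of the classical problem of classifying Morse functions up to a change of coordinates.

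Call two Morse functions \emph{equivalent} if one is the composition of the other with a diffeomorphism of $M$. Our main result (Corollary~\ref{cor:dichotomy}) is that, for every closed orientable manifold $M$,
\[
\text{equivalence of Morse functions on $M$ is decidable}\quad\Longleftrightarrow\quad \dim M\leq 3 .
\]
Likewise, on the sphere $\Sph^d$, one can decide whether two Morse functions lie in the same component of a fiber if and only if $d\leq 3$. The algorithm in dimension $3$ (Theorem~\ref{thm:three}) is uniform in $M$ and needs no assumption on the critical values. On a general $3$-manifold it distinguishes the components of a fiber up to the action of the mapping class group of $M$. The negative result (Theorem~\ref{thm:high}) holds inside a single fiber, on any closed manifold of dimension at least $4$, for components as well as for equivalence classes. In these dimensions no computable refinement of the barcode is a complete invariant.

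In dimension $3$, an equivalence amounts to a compatible family of mapping classes of the level surfaces, that is, to a solution of a zigzag of equations in mapping class groups. The direct approach would be to sweep through the levels and keep generators for the symmetries of the part already swept. But such symmetry groups need not be finitely generated, and for the same reason a component of the fiber need not be homotopy equivalent to a finite complex (Proposition~\ref{prop:infinite}). We instead isolate a class of subquotients of mapping class groups in which any zigzag can be simplified, one peak at a time, until all its groups are trivial (Theorem~\ref{thm:zigzag}). In higher dimensions we insert four critical points along a loop that spells a word in a finitely presented group. The barcode does not depend on the word, while the component of the fiber detects whether it is trivial.

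In dimensions $1$ and $2$ Morse functions are classified by finite combinatorial data; see \citet{Ar92,Ar07}, \citet{BF} and \citet{Ni}. The classes with a given barcode were counted on the interval by \citet{Cu} and studied on $\Sph^2$ by \citet{Ca}, who set the algorithmic classification of Morse functions with prescribed barcode as a general goal. The homotopy types of orbits on surfaces were studied by \citet{Mak}. The closest earlier work in dimension $3$ is that of \citet{Pr}; see also \citet{HP}. It shows that two functions are equivalent exactly when their ordered generalized Heegaard diagrams are related by certain moves. To our knowledge no bound on the number of moves is known, so that this criterion does not certify inequivalence.

Undecidability in topology goes back to \citet{Mar}; see \citet{FHK} for a recent account. In those results the manifold is part of the input, whereas here both the manifold and the barcode are fixed. Our simplification of zigzags follows the formal pattern of the pyramid that \citet{GJ} attach to a zigzag of abstract groups. What we add is that, for surface embeddings, it can be carried out effectively and for cosets. The main external algorithm that we use is due to \citet{DG}.

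\section{Finite descriptions of Morse functions}
\label{sec:input}

Throughout, $M$ is a closed connected smooth manifold of dimension $d$. Spaces of smooth maps carry the $C^\infty$ topology, and $\PH(f)$ consists of the barcodes of $f$ in all degrees over a fixed field. We write $\Orb(f)$ for the set of functions $f\circ\phi$ with $\phi$ isotopic to the identity.

\begin{proposition}[{\citealp[Corollary~2.6 and Theorem~3.1]{LB}}]
\label{prop:LB}
If $(f_t)$ is a path of Morse functions with constant critical values, then $f_1\in\Orb(f_0)$. If $D=\PH(f)$, then $\PH_f^{-1}(D)=\Orb(f)$.
\end{proposition}

As inputs to an algorithm, $M$ is a compact nonsingular real algebraic set and functions on $M$ are polynomials, all with real algebraic coefficients. Every closed manifold has such a model by the Nash--Tognoli theorem; see \citet{GS} for the coefficients. Critical points, critical values and barcodes of polynomials can be computed by quantifier elimination and semialgebraic triangulation \citep{BPR}.

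Nothing is lost by this choice. Call a smooth map \emph{computable} if an algorithm evaluates it and its derivatives to any requested precision. Bump functions are computable, and so are compositions, inverses and flows of computable data.

\begin{proposition}
\label{prop:polynomial}
Let $F$ be a Morse function with rational critical values. Then $\Orb(F)$ contains a polynomial. If $F$ is computable and its critical values are given, such a polynomial can be found by an algorithm.
\end{proposition}

\begin{proof}
Choose neighborhoods $U_j$ of the critical points, bump functions $\chi_j$ with disjoint supports and $\chi_j=1$ on $U_j$, and $\varepsilon>0$, such that every function $\varepsilon$-close to $F$ in $C^2$ is Morse, with one critical point in each $U_j$ and no others. Choose $\delta>0$ with $\delta(1+\max_j\|\chi_j\|_{C^2})<\varepsilon$. Suppose that $\|p-F\|_{C^2}<\delta$ and that $p$ and $F$ have the same critical value in each $U_j$. Along the segment from $F$ to $p$ the critical values move by less than $\delta$. Subtracting multiples of the $\chi_j$ makes them constant, so $p\in\Orb(F)$ by Proposition~\ref{prop:LB}.

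Such a polynomial $p$ exists: move the critical points of $F$ to nearby algebraic points, and approximate by a polynomial with the same values and zero differential there. If $F$ is computable, so are suitable $U_j,\chi_j,\varepsilon$ and $\delta$. The conditions on $p$ can be verified in finite time when they hold, so $p$ is found by enumeration.
\end{proof}

\section{Solving zigzags of mapping class groups}
\label{sec:zigzag}

In this section surfaces are compact and oriented, possibly disconnected or empty, and all maps preserve orientation. In algorithms, surfaces are triangulated and maps are piecewise linear. Let $\Mod(P)$ be the group of isotopy classes of homeomorphisms of $P$ that preserve each component and fix $\partial P$ pointwise. An embedding $j:Q\to P$ induces $j_*:\Mod(Q)\to\Mod(P)$ by extension by the identity.

These groups have explicit finite generating sets of Dehn twists and solvable word problem \citep{FM}. So when an element is known to lie in a given finitely generated subgroup, an expression for it can be found by search. The goal of the section is the following.

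\begin{theorem}
\label{thm:zigzag}
There is an algorithm which, given embeddings of surfaces
\[
\emptyset=Q_1\xrightarrow{\rho_1}\Sigma_1\xleftarrow{\lambda_2}Q_2\xrightarrow{\rho_2}\cdots\xrightarrow{\rho_{n-1}}\Sigma_{n-1}\xleftarrow{\lambda_n}Q_n=\emptyset
\]
and elements $g_i\in\Mod(\Sigma_i)$, decides whether there are $y_i\in\Mod(Q_i)$ such that
\begin{equation}
\label{eq:system}
(\rho_i)_*(y_i)=g_i\cdot(\lambda_{i+1})_*(y_{i+1})\qquad\text{for } 1\leq i<n .
\end{equation}
\end{theorem}

We first collect what we need about surfaces. Let $T(P)$ be the central subgroup of $\Mod(P)$ generated by the twists about the boundary circles. For a set $A$ of boundary circles, $P_A$ is obtained by capping them with discs, and $N_A$ is the kernel of $\Mod(P)\to\Mod(P_A)$. An embedding $Q\to P$ is \emph{essential} if no boundary circle of $Q$ is contractible in $P$.

A \emph{curve} is an isotopy class of oriented simple closed curves that are neither contractible nor parallel to the boundary. Two curves \emph{cross} if their geometric intersection number is positive. For a finite tuple $\cC$ of curves, $\Fix(\cC)\subseteq\Mod(P)$ is the subgroup fixing each of them. The tuple \emph{fills} $P$ if every curve crosses one of its members.

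\begin{proposition}
\label{prop:surfaces}
Let $P$ be a surface.
\begin{enumerate}
\item[(i)] Capping maps $\Mod(P)$ onto $\Mod(P_A)$ and $T(P)$ onto $T(P_A)$. Moreover $N_{A\cup B}=N_AN_B$.
\item[(ii)] One can compute a tuple $\cC_P$ with $\Fix(\cC_P)=T(P)$. If $\cC$ fills $P$, then $T(P)$ has finite index in $\Fix(\cC)$.
\item[(iii)] If $j:Q\to P$ is essential, then $j_*^{-1}(T(P))\subseteq T(Q)$. The group $j_*(T(Q))\,T(P)$ is free abelian on the twists about the distinct unoriented isotopy classes of non-contractible circles in $j(\partial Q)\cup\partial P$.
\item[(iv)] Given tuples $\cC$ and $\cC'$, one can decide whether $x\cC=\cC'$ for some $x\in\Mod(P)$, and compute a finite generating set of $\Fix(\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $P$ is connected.

(i) Capping one circle $b$ is surjective, and its kernel consists of the classes that push the cap along framed loops \citep[\S4.2]{FM}. These loops can be moved off any other caps. Hence, for $b\notin A$, the group $N_{\{b\}}$ maps onto the kernel of $\Mod(P_A)\to\Mod(P_{A\cup\{b\}})$. This gives $N_{A\cup\{b\}}=N_AN_{\{b\}}$, and we conclude by induction.

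(ii) Let $\cC_P$ consist of standard curves whose twists generate $\Mod(P)$ modulo $T(P)$. An element of $\Fix(\cC_P)$ is central. The center is $T(P)$, except for the torus, the one-holed torus and the closed surface of genus $2$ \citep[\S5]{PR}. In these cases the other central elements are hyperelliptic and reverse the non-separating curves. Thus $\Fix(\cC_P)=T(P)$. If $\cC$ fills, only finitely many curves have prescribed intersection numbers with $\cC$. The orbit of $\cC_P$ under $\Fix(\cC)$ is then finite, and its stabilizer is $T(P)$.

(iii) Curves of a component of $Q$ that are isotopic in $P$ are isotopic in $Q$ \citep[Proposition~3.5]{PR}. So if $j_*(y)\in T(P)$, then $y$ fixes every curve of $Q$, and $y\in T(Q)$ by (ii). The second claim is \citet[Proposition~3.8]{PR}.

(iv) Spheres, discs and annuli have no curves, and for the torus this is linear algebra in $\mathrm{SL}_2(\Z)$. Otherwise $\pi_1(P)$ is hyperbolic. By \citet[Theorem~4]{DG}, one can decide whether an automorphism of a hyperbolic group takes one tuple of conjugacy classes to another, and compute generators for the stabilizer of such a tuple. By the Dehn--Nielsen--Baer theorem, $\Mod(P)/T(P)$ is the subgroup of $\mathrm{Out}(\pi_1(P))$ that fixes the oriented boundary classes or, if $P$ is closed, the orientation. In the first case we append the boundary classes to both tuples. In the second we evaluate the orientation character on the automorphisms found and pass to its kernel.
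\end{proof}

Mapping class groups alone do not suffice for the simplification, because gluing along annuli creates relations among boundary twists. We therefore allow arbitrary relations of this kind.

\begin{definition}
A \emph{block} is a group $\Mod(P)/K$, specified by a surface $P$ and generators of a subgroup $K\subseteq T(P)$. We consider three kinds of homomorphisms between blocks.
\begin{itemize}
\item A \emph{projection} is a homomorphism $\Mod(P)/K\to\Mod(P_A)/K'$ induced by capping, where $A$ may be empty.
\item A homomorphism $\Mod(Q\sqcup R)/L\to\Mod(P)/K$ is \emph{geometric} if $R$ is a union of annuli and spheres, and it is induced by an embedding $j:Q\to P$ together with a homomorphism $\tau:\Mod(R)\to T(P)$.
\item An \emph{inclusion} is an injective geometric homomorphism for which $j$ is essential.
\end{itemize}
\end{definition}

Here $\Mod(R)=T(R)$ is free abelian. Projections are surjective, and a geometric homomorphism followed by a projection is geometric. The next three propositions compute images, pushouts and intersections within this class.

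\begin{proposition}
\label{prop:image}
A geometric homomorphism can be effectively factored as a projection followed by an inclusion.
\end{proposition}

\begin{proof}
Use the notation of the definition, and let $A$ be the set of circles of $\partial Q$ that are contractible in $P$. Call a component of $Q$ \emph{small} if it lies in a disc or in a spherical component of $P$. The map $j_*$ is trivial on small components, and capping $A$ turns them into spheres. Add these spheres to $R$ to form $\widehat R$.

A circle of $A$ on any other component bounds a disc in $P$. The interior of this disc meets only small components, so these discs are pairwise disjoint. They extend $j$ to an essential embedding of the union $\widehat Q$ of the other components, capped along $A$. Our homomorphism is therefore induced by a composition
\[
\Mod(Q\sqcup R)\longrightarrow\Mod(\widehat Q\sqcup\widehat R)\longrightarrow\Mod(P)/K .
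\]
By Proposition~\ref{prop:surfaces}(iii), the kernel $\widehat L$ of the second map lies in $T(\widehat Q\sqcup\widehat R)$ and can be computed by linear algebra over $\Z$. The intermediate block is $\Mod(\widehat Q\sqcup\widehat R)/\widehat L$.
\end{proof}

\begin{proposition}
\label{prop:pushout}
Given projections $G_1\leftarrow G\to G_2$, one can compute projections $G_1\to G_3\leftarrow G_2$ such that $x_1\in G_1$ and $x_2\in G_2$ have a common lift to $G$ if and only if they have the same image in $G_3$.
\end{proposition}

\begin{proof}
Write $G=\Mod(P)/K$, $G_1=\Mod(P_A)/K_1$ and $G_2=\Mod(P_B)/K_2$. Let $G_3$ be the quotient of $\Mod(P_{A\cup B})$ by the images of $K_1$ and $K_2$. By Proposition~\ref{prop:surfaces}(i), the kernel of $\Mod(P)\to G_3$ is the product of the kernels of the maps to $G_1$ and $G_2$. So if $x_1$ and $x_2$ agree in $G_3$, their lifts satisfy $\tilde x_1^{-1}\tilde x_2=n_1n_2$ with $n_k$ trivial in $G_k$. Then $\tilde x_1n_1=\tilde x_2n_2^{-1}$ is a common lift. The converse is clear.
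\end{proof}

\begin{proposition}
\label{prop:pullback}
Given inclusions $\iota_k:G_k\to G$ for $k=1,2$ and an element $g\in G$, one can compute inclusions $\kappa_k:G_3\to G_k$ and a finite, possibly empty, set $U\subseteq G_1\times G_2$ such that
\[
\{(x_1,x_2)\mid \iota_1(x_1)=g\,\iota_2(x_2)\}=\{(u_1\kappa_1(z),\,u_2\kappa_2(z))\mid (u_1,u_2)\in U,\ z\in G_3\}.
\]
\end{proposition}

\begin{proof}
Write $G=\Mod(P)/K$ and $T=T(P)$. For a subsurface $Q\subseteq P$, let $\langle Q\rangle$ be the image of $\Mod(Q)$ in $\Mod(P)$. The inclusion $\iota_k$ is given by an essential subsurface $Q_k\subseteq P$ and a map $\tau_k:\Mod(R_k)\to T$. The preimage of $\iota_k(G_k)$ in $\Mod(P)$ is
\[
H_k=\langle Q_k\rangle\cdot\mathrm{im}(\tau_k)\cdot K .
\]
The abelian group $\Lambda_k=H_k\cap T$ can be computed by Proposition~\ref{prop:surfaces}(iii).

In the first two steps we compute tuples $\cC_1,\cC_2$ and an essential subsurface $Q_3\subseteq P$, isotopic into both $Q_1$ and $Q_2$, such that
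\begin{equation}
\label{eq:fix}
\langle Q_k\rangle T=\Fix(\cC_k)\quad (k=1,2),\qquad [\Fix(\cC_1,\cC_2):\langle Q_3\rangle T]<\infty .
\end{equation}
This can be done on each component of $P$ separately. On a sphere, disc or annulus, take $\cC_k$ and $Q_3$ empty. On a torus, $Q_k$ is empty, a union of parallel annuli, or everything, and we let $\cC_k$ be a basis, a core curve, or empty, respectively. Then $Q_3$ is everything, an annulus, or empty, according as $(\cC_1,\cC_2)$ contains zero, one or more slopes. On the remaining components we fix a hyperbolic metric and represent curves by geodesics.

\emph{Step 1: the tuples.} Let $\cA_k$ consist of the curves of $P$ that occur in $\partial Q_k$, and cut $P$ along them. Each non-annular component of $Q_k$ is isotopic to one of the resulting pieces. Call these pieces \emph{occupied}. Let $\cC_k$ consist of $\cA_k$ and of the tuples $\cC_Z$ for all unoccupied pieces $Z$.

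Clearly $\langle Q_k\rangle T$ fixes $\cC_k$. Conversely, a class fixing the oriented curves $\cA_k$ is a product of classes supported on the pieces. If it also fixes $\cC_Z$, its factor on $Z$ is a product of twists about $\partial Z$, and these lie in $\langle Q_k\rangle T$. This proves the first half of \eqref{eq:fix}. The twist about a curve of $Z$ does not lie in $T(Z)$, so every such curve crosses $\cC_Z$. Hence:
\begin{equation}
\label{eq:occupied}
\text{a curve not crossing $\cC_k$ lies in $\cA_k$ (up to orientation) or inside an occupied piece.}
\end{equation}

\emph{Step 2: the subsurface.} Put $\cC=(\cC_1,\cC_2)$. Let $\cB$ consist of the curves of $P$ that occur in the boundary of a regular neighborhood of the union of $\cC$. Cut $P$ along $\cB$. Each piece either is filled by the members of $\cC$ in its interior, or has no member of $\cC$ in its interior. Let $Q_3$ be the disjoint union of one thin annulus about each curve of $\cB$ and of the slightly shrunk pieces of the second kind, pairs of pants excluded. The same subsurface is obtained from any minimal position of $\cC$, so it can be computed by removing bigons.

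Up to orientation, $\cB$ consists of the curves that cross neither $\cC$ nor any curve that does not cross $\cC$. So $\Fix(\cC)$ permutes $\cB$, and a subgroup of finite index consists of products of classes supported on the pieces. Applying Proposition~\ref{prop:surfaces}(ii) to the filled pieces gives the second half of \eqref{eq:fix}.

A non-annular component of $Q_3$ misses $\cA_k$, so it lies in one piece of Step 1. It is not a pair of pants, so it contains a curve of that piece. This curve does not cross $\cC_k$, and the piece is occupied by \eqref{eq:occupied}. By \eqref{eq:occupied} again, each annulus of $Q_3$ lies in an occupied piece or is parallel to $\partial Q_k$. Thus $Q_3$ is isotopic into $Q_k$, and a corresponding embedding $Q_3\to Q_k$ can be found by search.

\emph{Step 3: the cosets.} Lift $g$ to $\Mod(P)$. We must describe $X=H_1\cap gH_2$. By \eqref{eq:fix} it is contained in
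\[
X'=H_1T\cap gH_2T=\{x\mid x\cC_1=\cC_1,\ x\cC_2=g\cC_2\}.
\]
By Proposition~\ref{prop:surfaces}(iv) we decide whether $X'$ is empty, in which case so is $X$. Otherwise $X'$ is a left coset of $\Fix(\cC)$, and we find an element of $X'$ and generators of $\Fix(\cC)$.

Search for a finite set $E\subseteq\Fix(\cC)$ containing $1$, together with identities showing that $s^{\pm1}E\subseteq E\,T\langle Q_3\rangle$ for each generator $s$. The search ends because the index in \eqref{eq:fix} is finite, and then $\Fix(\cC)=E\,T\langle Q_3\rangle$. This writes $X'$ as a finite union of cosets $rT\langle Q_3\rangle$.

For each such $r$, find $t_1,t_2\in T$ with $rt_1\in H_1$ and $rt_2\in gH_2$. Since $\langle Q_3\rangle\subseteq H_1\cap H_2$, for $t\in T$ and $q\in\langle Q_3\rangle$ we have
\[
rtq\in X\quad\Longleftrightarrow\quad t\in t_1\Lambda_1\cap t_2\Lambda_2 .
\]
The set on the right is empty or a coset of $\Lambda_1\cap\Lambda_2$, and we compute it in the finitely generated abelian group $T$. We have now written $X$ as a finite union of left cosets of
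\[
H_3=\langle Q_3\rangle\cdot(\Lambda_1\cap\Lambda_2).
\]

\emph{Step 4: the block.} Choose a union $R_3$ of annuli and a surjection $\Mod(R_3)\to\Lambda_1\cap\Lambda_2$. By Proposition~\ref{prop:surfaces}(iii), the kernel of $\Mod(Q_3\sqcup R_3)\to G$ is a computable subgroup of $T(Q_3\sqcup R_3)$. The quotient is a block $G_3$, identified with $H_3/K\subseteq G$.

Let $\kappa_k$ be the restriction of $\iota_k^{-1}$ to $G_3$. On $\Mod(Q_3)$ it is induced by the essential embedding $Q_3\to Q_k$. On the free abelian group $\Mod(R_3)$ it lifts to a map into $T(Q_k\sqcup R_k)$, again by Proposition~\ref{prop:surfaces}(iii). So $\kappa_k$ is an inclusion. Finally, let $U$ consist of the pairs $(\iota_1^{-1}(x),\iota_2^{-1}(g^{-1}x))$, where $x$ runs over the coset representatives of $X$ found in Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
A \emph{zigzag} is a sequence of blocks $G_0,\dots,G_m$, with $G_0$ and $G_m$ trivial, in which consecutive blocks are joined by an arrow in one of the two directions. Each arrow has the form $x\mapsto g\,\theta(x)$, where $\theta$ is specified as a projection or as an inclusion. A \emph{solution} is a choice of one element in each block, compatible with all arrows. Factoring the maps $(\rho_i)_*$ and $(\lambda_i)_*$ by Proposition~\ref{prop:image} turns \eqref{eq:system} into a zigzag.

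The \emph{large end} of an arrow is the source of a projection, or the target of an inclusion. Label an arrow $+$ if its large end is on the right, and $-$ otherwise. A \emph{peak} is a block which is the large end of both adjacent arrows, that is, an occurrence of $+-$. There are three kinds of peaks, and we remove them as follows.
\begin{enumerate}
\item If one arrow is an inclusion and the other a projection, their composite has the form $x\mapsto g\,\theta(x)$ with $\theta$ geometric. Replace the two arrows by the factorization of Proposition~\ref{prop:image}.
\item If both are projections, say $x\mapsto g_k\theta_k(x)$, let $\theta'_k$ be the projections given by Proposition~\ref{prop:pushout}. Replace the two arrows by $x_k\mapsto\theta_k'(g_k^{-1})\,\theta_k'(x_k)$.
\item If both are inclusions, apply Proposition~\ref{prop:pullback}. Replace the zigzag by one zigzag for each $(u_1,u_2)\in U$, with new arrows $z\mapsto u_k\kappa_k(z)$.
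\end{enumerate}
In each case we obtain a finite list of zigzags, and the old zigzag has a solution if and only if some zigzag in the list does. In each case $+-$ is replaced by $-+$ and the other labels are unchanged. So after finitely many steps we have a finite list of zigzags labelled $-\cdots-+\cdots+$.

In such a zigzag every block is obtained from $G_0$ or $G_m$ by taking subgroups and quotients. All blocks are therefore trivial, and there is a solution. Hence \eqref{eq:system} is solvable if and only if the final list is non-empty.
\end{proof}

\section{Classification of Morse functions on $3$-manifolds}
\label{sec:three}

Let $f$ and $f'$ be Morse functions on closed oriented $3$-manifolds $M$ and $M'$. A \emph{positive equivalence} is an orientation-preserving diffeomorphism $\Phi:M\to M'$ with $f'\circ\Phi=f$.

\begin{theorem}
\label{thm:three}
There is an algorithm which, given $(M,f)$ and $(M',f')$, decides whether they are positively equivalent. By trying both orientations of $M'$, it also decides whether they are equivalent.
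\end{theorem}

We encode $f$ by a diagram of surfaces. Let $c_1<\dots<c_n$ be its critical values, each of which may be taken at several critical points. Choose regular values $a_0<c_1<a_1<\dots<c_n<a_n$, and orient $\Sigma_i=f^{-1}(a_i)$ as the boundary of the sublevel set. The surface $f^{-1}(c_i)\setminus\Crit(f)$ has two cylindrical ends for each critical point of index $1$ or $2$ on this level. Truncating the ends gives a compact surface $Q_i$, and $Q_1=Q_n=\emptyset$.

Let $\xi$ be a vector field on $M\setminus\Crit(f)$ with $df(\xi)=1$. Its flow gives embeddings
\[
\Sigma_{i-1}\xleftarrow{\lambda_i}Q_i\xrightarrow{\rho_i}\Sigma_i .
\]
Up to isotopy they do not depend on the choices, since any two truncations are isotopic and the fields $\xi$ form a convex set. Each critical point on the level $c_i$ contributes to the complements of the images as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
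\hline
Index & $0$ & $1$ & $2$ & $3$\\
\hline
$\Sigma_{i-1}\setminus\lambda_i(Q_i)$ & nothing & two discs & an annulus & a sphere\\
\hline
$\Sigma_{i}\setminus\rho_i(Q_i)$ & a sphere & an annulus & two discs & nothing\\
\hline
\end{tabular}
\end{center}

Suppose that $f'$ has the same critical values, and denote its diagram with primes. A \emph{matching at level $i$} is a triple of orientation-preserving diffeomorphisms
\[
\psi^-:\Sigma_{i-1}\to\Sigma'_{i-1},\qquad\psi:Q_i\to Q_i',\qquad\psi^+:\Sigma_i\to\Sigma_i'
\]
with $\psi^-\lambda_i=\lambda_i'\psi$ and $\psi^+\rho_i=\rho_i'\psi$. Its \emph{ends} are the isotopy classes of $\psi^-$ and $\psi^+$. Its \emph{type} consists of the bijections that it induces on the components of $\Sigma_{i-1}$, $\Sigma_i$, $Q_i$ and $\partial Q_i$.

\begin{proposition}
\label{prop:matching}
\leavevmode
\begin{enumerate}
\item[(i)] The ends of the matchings of the same type as $(\psi^-,\psi,\psi^+)$ are exactly the pairs
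\[
\big(\psi^-\circ(\lambda_i)_*(y),\ \psi^+\circ(\rho_i)_*(y)\big),\qquad y\in\Mod(Q_i).
\]
\item[(ii)] Isotopy classes $\phi_i:\Sigma_i\to\Sigma_i'$, $0\leq i\leq n$, are induced by a positive equivalence if and only if, for each $i$, the classes $\phi_{i-1}$ and $\phi_i$ are the ends of a matching at level $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) All the displayed pairs are ends of such matchings. Conversely, a second matching of the same type can be isotoped to agree with the first along $\partial Q_i$. Its middle map is then $\psi\circ y$ with $y\in\Mod(Q_i)$. Its ends differ from the displayed pair by classes supported in the complements of the images of $Q_i$, hence by twists about the annuli in the table. A circle of $\partial Q_i$ that bounds such an annulus on one side bounds a disc on the other. Multiplying $y$ by a power of the twist about this circle therefore corrects one end and does not change the other.

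(ii) A positive equivalence carries the choices made for $f$ to valid choices for $f'$, and for these it restricts to matchings. Independence of choices gives the necessity.

For the converse, take positively oriented Morse charts of a common size for $f$ and $f'$. Choose the vector fields to be the normalized Euclidean gradients in these charts, and truncate the critical levels along small spheres of a common radius. By the table, a matching at level $i$ pairs the critical points of $f$ and $f'$ on that level and preserves indices. At a point of index $1$ or $2$, the two circles of $\partial Q_i$ are exchanged by a rotation of the chart that preserves the quadratic form. So after changing charts by such rotations and isotoping the matching, we may assume that $\psi$ is the identity in the charts near $\partial Q_i$.

The map $\psi$ and the identity maps of the charts now extend along flow lines to a diffeomorphism
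\[
\Phi_i:f^{-1}[a_{i-1},a_i]\to f'^{-1}[a_{i-1},a_i],\qquad f'\circ\Phi_i=f .
\]
It restricts to a matching of the given type. Every $y\in\Mod(Q_i)$ also extends along flow lines, and by the identity elsewhere, to a level-preserving diffeomorphism of $f^{-1}[a_{i-1},a_i]$. By (i) we can thus arrange that $\Phi_i$ induces $\phi_{i-1}$ and $\phi_i$. Then $\Phi_i$ and $\Phi_{i+1}$ are isotopic on $\Sigma_i$. Running an isotopy through the levels of a collar of $\Sigma_i$ glues them into a positive equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Compute the critical values, and answer no if they differ. Otherwise compute the two diagrams. For this we use the normalized gradient, and truncate along spheres about the critical points whose radii are certified to be small enough by quantifier elimination. The surfaces are then semialgebraic and the embeddings are computable. Secant approximation, with mesh controlled by bounds on derivatives \citep[Chapter~II]{Mu}, replaces them by isotopic piecewise linear embeddings of triangulated surfaces.

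There are finitely many types of matchings at each level. By the classification of surfaces, they arise from the bijections of components and boundary circles of $Q_i$ that respect genus, incidence and the discs and annuli of the table, together with bijections of the spheres of the table. So we can list the types and construct one matching of each.

Consider all ways of choosing one of these matchings $(\psi_i^-,\psi_i,\psi_i^+)$ at every level, such that each $g_i=(\psi_i^+)^{-1}\psi_{i+1}^-$ preserves every component of $\Sigma_i$. By Proposition~\ref{prop:matching}, $f$ and $f'$ are positively equivalent if and only if, for one of these choices, there are $y_i\in\Mod(Q_i)$ with
\[
\psi_i^+\circ(\rho_i)_*(y_i)=\psi_{i+1}^-\circ(\lambda_{i+1})_*(y_{i+1})\qquad\text{for }1\leq i<n .
\]
This is the system \eqref{eq:system}, which is decided by Theorem~\ref{thm:zigzag}.
\end{proof}

\begin{corollary}
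\label{cor:sphere}
One can decide whether two Morse functions on $\Sph^3$ lie in the same path component of a fiber of $\PH$. For a barcode $D$ with rational endpoints, one can enumerate a list of polynomials containing exactly one member of each component of $\PH^{-1}(D)$.
\end{corollary}

\begin{proof}
Every orientation-preserving diffeomorphism of $\Sph^3$ is isotopic to the identity \citep{Ce}. By Proposition~\ref{prop:LB} the components are therefore the positive equivalence classes. The critical values of a function in $\PH^{-1}(D)$ are the endpoints of $D$, so each component contains a polynomial by Proposition~\ref{prop:polynomial}. Enumerate the Morse polynomials with barcode $D$, and discard each one that is positively equivalent to an earlier one.
\end{proof}

\begin{remark}
The corollary holds on any closed oriented $3$-manifold whose orientation-preserving diffeomorphisms are all isotopic to the identity. On other $3$-manifolds we do not decide whether an equivalence can be chosen isotopic to the identity. Reparametrizing $\R$ does not change the diagram of a function, so Theorem~\ref{thm:three} also decides whether $f'=\ell\circ f\circ\phi$ for orientation-preserving diffeomorphisms $\ell$ and $\phi$. This is the geometric equivalence of \citet{Ni}.
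\end{remark}

The algorithm never computes the symmetry group of a function. The next result shows that this group is in general too large to be described by finitely many generators. On surfaces, by contrast, orbits have finitely generated fundamental groups \citep{Mak}.

\begin{proposition}
\label{prop:infinite}
There is a Morse function $f$ on $\Sph^3$, with distinct critical values and barcode $D$, such that $\pi_1(\PH^{-1}_f(D))$ is not finitely generated.
\end{proposition}

\begin{proof}
We first construct a function on a handlebody $V$ of genus $3$, constant on $\partial V$, whose symmetries induce only finitely many classes in $\Mod(\partial V)$. Write $V$ as a handlebody $V'$ of genus $4$ with a $2$-handle attached along a curve $b$. Some pseudo-Anosov class of $\partial V'$ extends over $V'$ \citep{FL}. Applying a high power of it to a non-separating meridian gives a meridian $a$ such that $(a,b)$ fills $\partial V'$. Choose the function so that its last two critical points are a $1$-handle with belt circle $a$ and the $2$-handle along $b$. Symmetries preserve $a$ and $b$ up to orientation, so they induce finitely many classes on $\partial V'$. Compression along $b$ determines their classes on $\partial V$.

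Let $\Sigma$ be the genus $4$ Heegaard surface of $\Sph^3$, a connected sum of standard tori. In two different summands take non-separating curves $\alpha$ and $\beta$ that bound discs below and above $\Sigma$, respectively. Choose $f$ with $\Sigma$ as a level, preceded by a $1$-handle with belt circle $\alpha$ and followed by a $2$-handle along $\beta$. On the two remaining handlebodies of genus $3$ use the function above and its negative, up to constants.

Compression along $\alpha$ and along $\beta$ defines homomorphisms from $\Fix(\alpha,\beta)$ to the mapping class groups of the two adjacent levels. Let $B_\alpha$ and $B_\beta$ be their kernels, and $B=B_\alpha\cap B_\beta$. Let $\mathcal G\subseteq\Mod(\Sigma)$ be the group induced by the positive symmetries of $f$. Proposition~\ref{prop:matching}(ii), with the identity on all other levels, shows that $B\subseteq\mathcal G$. The index is finite by the first paragraph. By \citet{Ce} and the exact sequence of \citet[Remark~4.2]{LB}, $\pi_1(\PH_f^{-1}(D))$ surjects onto the group of components of the positive symmetry group, hence onto $\mathcal G$. So it suffices to show that $B$ is not finitely generated.

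Cut along $\alpha$ and $\beta$ and cap the four circles, to get a closed surface $S$ of genus $2$. Mark a point $p$ in a cap coming from $\alpha$, and a point $q$ in a cap coming from $\beta$. Then $\Fix(\alpha,\beta)$ surjects onto the pure mapping class group of $(S,p,q)$. The subgroups $B_\alpha$ and $B_\beta$ map onto the kernels $N_p$ and $N_q$ of forgetting $p$ and $q$. The image $\bar B$ of $B$ is therefore normal, and
\[
[N_p,N_q]\subseteq\bar B\subseteq N_p\cap N_q .
\]
By the Birman exact sequence \citep[\S4.2]{FM}, $N_p\cong\pi_1(S\setminus q,p)$ is free and $N_p/(N_p\cap N_q)\cong\pi_1(S)$ is infinite. Conjugation on $N_p$ is the natural action on $\pi_1(S\setminus q,p)$, which is faithful, so $[N_p,N_q]\neq1$. Thus $\bar B$ is a non-trivial normal subgroup of infinite index in a free group, and is not finitely generated.
\end{proof}

\section{Fiber of Persistent Homology in dimension at least four}
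\label{sec:high}

Now $M$ is any closed connected manifold of dimension $d\geq4$, orientable or not. We fix a finitely presented group $\Gamma=\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$ and denote the empty word by $1$.

\begin{theorem}
\label{thm:high}
There are a barcode $D$ with distinct finite endpoints, and an algorithm that converts each word $w$ in the generators into a Morse polynomial $f_w\in\PH^{-1}(D)$, with the following properties.
\begin{enumerate}
\item[(a)] If $w$ is trivial in $\Gamma$, then $f_w$ and $f_1$ lie in the same path component of $\PH^{-1}(D)$.
\item[(b)] If $w$ is non-trivial in $\Gamma$, then no homeomorphism $\phi$ of $M$ satisfies $f_w=f_1\circ\phi$.
\end{enumerate}
\end{theorem}

The functions $f_w$ are obtained by inserting one fixed model into one fixed function $f$ in different ways.

\subsection*{The ambient function}
We use a standard construction of handle calculus \citep[\S5.4]{GSt}. Removing neighborhoods of $k$ standard properly embedded discs from $\Disc^4$ gives a $0$-handle with $k$ $1$-handles. Represent the relators by disjoint knots in $\Sph^3$ that avoid these neighborhoods. Crossing changes among the knots preserve their homotopy classes, so we may assume that they form an unlink in $\Sph^3$. Attaching $0$-framed $2$-handles along them gives a handlebody contained in a boundary connected sum of copies of $\Sph^2\times\Disc^2$, hence in $\R^4$. Its product with $\Disc^{d-4}$ is a handlebody $W\subseteq\R^d$ realizing the presentation. We place $W$ in a chart of $M$.

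Choose a Morse function $f$ on $M$ with distinct rational critical values, such that $8$ is a regular value and $f$ induces this handle decomposition on $W=\{f\leq 8\}$. We take the $0$- and $1$-handles of $W$ at negative levels, and its $2$-handles at levels in $(4,5)$. Write $M_c=\{f\leq c\}$. For $0\leq c\leq4$, both $\pi_1(M_c)$ and $\pi_1(f^{-1}(c))$ are the free group $F$ on the $x_i$. For $5\leq c\leq 8$ we have $\pi_1(M_c)=\Gamma$.

\subsection*{The model}
Let $\Delta$ be a $(d-1)$-disc, with two disjoint discs $\Delta_-$ and $\Delta_+$ in its interior. Let $h$ be the height function on $\Delta\times[0,8]$, and define two columns and a thickened circle by
\[
C_\pm=\Delta_\pm\times[0,8],\qquad \Theta=(\Delta\times[0,3])\cup C_-\cup C_+\cup(\Delta\times[5,8]).
\]
Inside each column, create a cancelling pair of critical points of indices $1$ and $2$. Reparametrizing $[0,8]$ in both source and target, we can prescribe their values: $2$ and $7$ in $C_-$, and $1$ and $6$ in $C_+$. Call the resulting function $g_0$. For $3\leq c\leq5$, the spaces $C_-\cap\{g_0\leq c\}$ and $C_+\cap\{g_0\leq c\}$ are homotopy circles. Let $s$ and $t$ be their generators, based in the bottom disc $\Delta\times\{0\}$.

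The level $\{g_0=5\}$ is the union of its parts in the two columns and of the simply connected set $(\Delta\setminus(\Delta_-\cup\Delta_+))\times\{5\}$. Its fundamental group, based in the latter set, is free on the classes $s',t'$ of the attaching circles of the two $2$-handles. Within their columns these circles are freely homotopic to $s$ and $t$.

We now make two handle slides, each followed by an exchange of critical values \citep[\S4 and \S7]{Mi}.
\begin{itemize}
\item In $\{0\leq g_0\leq 3\}$, slide the upper $1$-handle over the lower one. After the exchange, the $1$-handle at level $1$ carries the loop $st$.
\item In $\{5\leq g_0\leq8\}$, slide the upper $2$-handle over the lower one. After the exchange, the $2$-handle at level $6$ is attached along $s't'$, and the one at level $7$ along $t'$.
\end{itemize}
Both regions lie in $\Theta$, and the changes are supported in their interiors. We obtain a Morse function $g$ on $\Theta$ that equals $h$ near $\partial\Theta$ and has the same sublevel sets as $g_0$ for $3\leq c\leq 5$.

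Call an embedding $e:\Theta\to M$ \emph{level-preserving} if $f\circ e=h$. It defines a Morse function $f^e$, equal to $g\circ e^{-1}$ on $e(\Theta)$ and to $f$ elsewhere, which depends continuously on $e$. Write $M^e_c=\{f^e\leq c\}$. Let $\omega(e)\in\Gamma=\pi_1(M_5)$ be the class of the loop that crosses the bottom disc from $C_-$ to $C_+$, climbs $C_+$, crosses back at height $5$ and descends $C_-$.

\begin{proposition}
\label{prop:invariant}
The barcode $D$ of $f^e$ is that of $f$ with the bars $[1,6)$ and $[2,7)$ added in degree $1$. In particular it does not depend on $e$. Moreover, $\omega(e)=1$ if and only if the two maps
\[
\pi_1(M^e_{3/2})\to\pi_1(M^e_{13/2})\qquad\text{and}\qquad\pi_1(M^e_{3/2})\to\pi_1(M^e_{8})
\]
have the same kernel.
\end{proposition}

\begin{proof}
For $3\leq c\leq5$, let $M_c^\circ$ be $M_c$ with the interiors of the two columns removed. Then $M_c$ is obtained from $M_c^\circ$ by gluing two balls along discs. The space $M_c^e$ is obtained by gluing the two homotopy circles along the same discs. Hence $M_c^e\simeq M_c\vee\Sph^1\vee\Sph^1$, and
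\[
\pi_1(M_5^e)=\Gamma*\langle s\rangle*\langle t\rangle .
\]
Put $\omega=\omega(e)$, and join the base points at heights $0$ and $5$ along the side of $C_-$. Then $s'=s$ and $t'=\omega^{-1}t\omega$. So the last two handles are attached along $s\omega^{-1}t\omega$ and $\omega^{-1}t\omega$, whose homology classes are $s+t$ and $t$.

Extend the notation by setting $M_c^\circ=M_0$ for $0\leq c<3$, $M_c^\circ=M_5^\circ$ for $5<c<8$, and $M_c^\circ=M_c$ for $c<0$ and $c\geq8$. These spaces are nested, they lie in $M_c\cap M_c^e$, and $M_c^\circ\subseteq M_c$ is a homotopy equivalence. The description of the handles gives a splitting of persistence modules
\[
H_*(M_c^e)=H_*(M_c^\circ)\oplus U_c .
\]
Here $U_c$ lies in degree $1$. It is spanned by $s+t$ on $[1,2)$, has basis $s,t$ on $[2,6)$, is the quotient of this space by $s+t$ on $[6,7)$, and vanishes otherwise. This gives the barcode.

Next, $\pi_1(M^e_{3/2})=F*\langle st\rangle$. The handle at level $6$ imposes $s=\omega^{-1}t^{-1}\omega$, so $\pi_1(M^e_{13/2})=\Gamma*\langle t\rangle$, and $st$ maps to $\omega^{-1}t^{-1}\omega t$. The handle at level $7$ kills $t$. If $\omega=1$, the image of $\pi_1(M^e_{3/2})$ in $\Gamma*\langle t\rangle$ is $\Gamma$, which injects into $\pi_1(M^e_8)$, and the kernels agree. If $\omega\neq1$, then $\omega^{-1}t^{-1}\omega t$ is non-trivial in the free product. So $st$ lies in the second kernel and not in the first.
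\end{proof}

It remains to construct embeddings with prescribed $\omega(e)$, and to deform them through level-preserving embeddings when the word is trivial. The second point needs care when $d=4$, since the relators of $\Gamma$ need not hold in the fundamental group of any single level set.

Fix a gradient of $f$, normalized so that its flow takes levels to levels. Choose a small disc in $f^{-1}(0)$ that misses the descending manifolds of the $2$-handles of $W$. Flowing it upwards gives a level-preserving embedding $e_1$ of $\Theta$, with $\omega(e_1)=1$. In each level we use the slice of $e_1(C_+)$ as a base disc. All loops below avoid the slice of $e_1(C_-)$. Removing this disc changes no fundamental group, because levels have dimension at least $3$.

Since $W\subseteq\R^d$, the bundle $\ker df$ over $W\setminus\Crit(f)$ is stably trivial, and we fix a spin structure on it. Call a loop of embeddings of $\Delta_+$ in a level \emph{untwisted} if its loop of frames at the center lifts to a closed loop in the spin structure. Let $E$ be a connected open subset of a regular level containing the base disc. The space of embeddings of a disc in $E$ is weakly equivalent to the frame bundle, and $\pi_1(\mathrm{SO}(d-1))=\Z/2$. Therefore homotopy classes of untwisted loops in $E$ correspond bijectively to elements of $\pi_1(E)$.

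Given a regular value $b\in(3,5)$ and an untwisted loop $\gamma$ in $f^{-1}(b)$, define a level-preserving embedding $e[b,\gamma]$ as follows. It agrees with $e_1$ except on $\Delta_+\times I$, where $I$ is a short interval of regular values about $b$. There, with the levels identified by the flow, the slice runs through $\gamma$. Up to isotopy through level-preserving embeddings, $e[b,\gamma]$ depends only on $b$ and on the class of $\gamma$ in $\pi_1(f^{-1}(b))$.

Fix untwisted loops in $f^{-1}(7/2)$ representing $x_1,\dots,x_k$, stationary near their endpoints. Concatenate them according to the word $w$, and set $e_w=e[7/2,w]$. Then $\omega(e_w)$ is the class of $w$ in $\Gamma$.

\begin{proposition}
\label{prop:isotopy}
If $w$ is trivial in $\Gamma$, then $e_w$ and $e_1$ are isotopic through level-preserving embeddings.
\end{proposition}

\begin{proof}
Choose regular values $7/2=b_0<b_1<\dots<b_m<5$, with one critical value between any two consecutive ones. Put $L_i=f^{-1}(b_i)$ and $V_i=f^{-1}[b_i,5]$. Since $V_i$ is built from $L_i$ with $2$-handles, $\pi_1(L_i)\to\pi_1(V_i)$ is onto. Let $K_i$ be its kernel. Then $K_m=1$, and $w\in K_0$ because $\pi_1(V_0)=\Gamma$. So it suffices to show that, for each $\gamma\in K_{i-1}$, the embedding $e[b_{i-1},\gamma]$ is isotopic to $e[b_i,\gamma']$ for some $\gamma'\in K_i$.

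Let $E$ be the complement in $L_{i-1}$ of the attaching circle of the $i$-th handle. The flow identifies $E$ with the complement in $L_i$ of the belt sphere. Both spheres have codimension at least $2$, so $\pi_1(E)$ surjects onto $\pi_1(L_{i-1})$ and onto $\pi_1(L_i)$. Let $J$ be the kernel of the first surjection, and let $\widetilde K$ be the preimage of $K_i$ under the second. Thus $\pi_1(V_i)=\pi_1(E)/\widetilde K$.

Turned upside down, $V_{i-1}$ is $V_i$ with a $(d-2)$-handle attached along the belt sphere. If $d>4$, this does not change the fundamental group, and $J=1$. If $d=4$, the belt circle is homotopic in $L_i$ to the meridian of the attaching circle, and this meridian normally generates $J$. In both cases
\[
\pi_1(V_{i-1})=\pi_1(E)/(J\widetilde K).
\]
Hence $\gamma\in K_{i-1}$ has a lift in $\widetilde K$. Represent this lift by an untwisted loop in $E$, and let $\gamma'\in K_i$ be its image in $\pi_1(L_i)$. The flow lines through $E$ cross the critical level without meeting the critical point. Moving the interval $I$ from $b_{i-1}$ up to $b_i$ is therefore an isotopy from $e[b_{i-1},\gamma]$ to $e[b_i,\gamma']$.
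\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Proposition~\ref{prop:invariant}, all the functions $f^{e_w}$ have the same barcode $D$. Its finite endpoints are distinct, as they are the critical values of $f$ together with $1,2,6,7$. If $w$ is trivial, Proposition~\ref{prop:isotopy} gives a path from $f^{e_w}$ to $f^{e_1}$ in $\PH^{-1}(D)$. If $w$ is non-trivial, the two kernels of Proposition~\ref{prop:invariant} differ for $f^{e_w}$ and agree for $f^{e_1}$. No homeomorphism can then carry one function to the other.

The construction uses finitely many fixed objects: $f$, $g$, the initial disc and $k$ loops of discs. By Proposition~\ref{prop:polynomial} we may take $f$ to be a polynomial, and we use its gradient for the induced metric. The other objects can be made computable by small perturbations. For $g$ we keep the critical values and the germ along $\partial\Theta$ fixed, as in the proof of that proposition, so that each $f^e$ stays in its orbit. Then $f^{e_w}$ is computable uniformly in $w$, and Proposition~\ref{prop:polynomial} produces a polynomial $f_w\in\Orb(f^{e_w})$.
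\end{proof}

\begin{corollary}
\label{cor:dichotomy}
On every closed connected manifold of dimension at least $4$ there is a Morse function $f_1$, with barcode $D$, such that no algorithm decides whether a given member of $\PH^{-1}(D)$ lies in $\PH^{-1}_{f_1}(D)$, and none decides whether it is equivalent to $f_1$. Consequently:
\begin{enumerate}
\item[(i)] Equivalence of Morse functions on a closed connected orientable manifold $M$ is decidable if and only if $\dim M\leq3$.
\item[(ii)] Whether two Morse functions on $\Sph^d$ lie in the same path component of a fiber of $\PH$ is decidable if and only if $d\leq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:high} to a group with unsolvable word problem \citep{No,Bo}. By Proposition~\ref{prop:LB}, each of the two conditions on $f_w$ holds if and only if $w$ is trivial. For $d=3$ use Theorem~\ref{thm:three} and Corollary~\ref{cor:sphere}. For $d\leq2$, positive equivalence is decided by comparing finite complete invariants: the cyclic sequence of critical values on the circle, and the molecule of \citet[Chapter~2]{BF} on a surface. On $\Sph^1$ and $\Sph^2$ every orientation-preserving diffeomorphism is isotopic to the identity, which gives (ii) in these dimensions.
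\end{proof}

\end{document}
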